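\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newtheorem*{Def}{Definition}

\begin{document}

\title{Proper powers and the bases of Seifert fibred knot manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a group with $n$ generators and $n+1$ relators,
three of which are proper powers, maps nontrivially to $SO(3)$.
It follows that a projective plane with three or more cone points
is never the base of a Seifert fibration of a knot manifold,
or of a Dehn surgery on a classical knot.
This confirms an expectation of Hillman and Howie,
and completes the list of aspherical bases of 2-knot manifolds
whose underlying surface is non-orientable.
We show also that every aspherical 2-orbifold whose group has weight 1
is the base of some 2-knot manifold,
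and we find three new infinite families of such orbifolds.
\end{abstract}

\maketitle

The {\it weight\/} of a group is the least number of elements
which generate it as a normal subgroup.
If the manifold $M(K)$ obtained by elementary surgery on a knot $K$
is Seifert fibred over a 2-orbifold $B$ then $\pi^{orb}(B)$
is normally generated by the image of a meridian.
Hillman and Howie \cite{HH} used this to restrict $B$.
The underlying surface must be $S^2$, $P^2$ or $D^2$.
In the case of $P^2$ they expected at most two cone points,
but the orbifolds $P^2(2,b,c)$ and $P^2(3,4,5)$ escaped their argument.
These are still listed as unsettled in the sequel \cite{Hi20},
where Hillman observes that they could be excluded if one knew that
$Z/aZ*Z/bZ*Z/cZ*\mathbb{Z}$ has weight at least 3.

We shall prove this, for any number of infinite cyclic factors.
Our main result (Theorem \ref{powers}) is that a group with $n$ generators
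and $n+1$ relators is nontrivial whenever three of the relators are proper powers.
Two cases are well known.
The generalized triangle groups
$\langle x,y\mid x^a=y^b=W^c=1\rangle$ were treated in \cite{BMS,Bo},
and the nontriviality of $\langle x,y,z\mid x^a=y^b=z^c=W=1\rangle$
is the Scott-Wiegold conjecture, proved by Howie \cite{Ho}.
Other work on the weight of free products gives different information.
Chen and Lodha \cite{CL} assume that the factors are left-orderable.
The recently announced solution of nonsingular systems of equations
over arbitrary groups \cite{OA} gives the bound $k+1$
for the weight of the free product of a nontrivial group with
a free group $F(k)$ of rank $k$, whereas we need $k+2$.

The consequence for bases is that an aspherical orbifold $P^2(b_1,\dots,b_m)$
has group of weight 1 if and only if $m=2$ and $(b_1,b_2)=1$
(Theorem \ref{bases}).
This sharpens Theorems 4 and 9 of \cite{HH}.
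Another of the unsettled families of \cite{Hi20} consists of the discs
$\mathbb{D}(a,b,\overline{d})$ with two cone points and one corner point.
This family cannot be excluded, for infinitely many of its members
have groups of weight 1 (Theorem \ref{discs}).
They all arise from 2-knots, since weight 1 is the only obstruction
to realizing an aspherical base (Theorem \ref{knots}).

We have not obtained a complete list of bases.
In particular, we have not been able to bound the number of cone points
when the underlying surface is $S^2$.
The final section records what remains open.

\section{equations in the unit quaternions}

This section combines two known ideas.
The first, due to Howie \cite{Ho}, is to let three generators range over
conjugacy classes in $SU(2)$ and to exploit the circle of symmetries
which remains when one of them is fixed.
The second, due to Gerstenhaber and Rothaus \cite{GR},
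is that the effect of a word map on primitive cohomology classes
depends only on exponent sums.
(Fr{\o}yshov \cite{Fr} has also used \cite{GR} to compute intersection numbers
in spaces of $SU(2)$-representations.)
In Lemma 3 of \cite{HH} a fourth generator is eliminated by choosing
a continuous square root, which restricts the conjugacy classes that may be used.
We shall keep all the extra generators as variables.

Let $S^3$ be the group of unit quaternions, and let $S^1=S^3\cap\mathbb{C}$.
The circle $T=S^1/\{\pm1\}$ acts on $S^3$ by conjugation.
It fixes $S^1$, and acts freely on $S^3\setminus S^1$.
For $0<\theta<\pi$ the conjugacy class
\[
C(\theta)=\{x\in S^3:\mathrm{Re}(x)=\cos\theta\}
\]
is a $T$-invariant 2-sphere.

\begin{Def}
A triple $(\theta_1,\theta_2,\theta_3)\in(0,\pi)^3$ is {\rm admissible}
if at most one of its terms is $\frac\pi2$ and
\[
\cos(\theta_1+\theta_2)<\cos\theta_3<\cos(\theta_1-\theta_2).
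\]
\end{Def}

We fix an admissible triple for the rest of this section. Let
\[
X=\{e^{i\theta_1}\}\times C(\theta_2)\times C(\theta_3),
\]
and define $\mu:X\to S^3$ by $\mu(x_1,x_2,x_3)=x_1x_2x_3$.

\begin{lemma}\label{triangle}
The set $\mu^{-1}(1)$ is a single free $T$-orbit,
and $1$ is a regular value of $\mu$.
\end{lemma}

\begin{proof}
Write $x_2=\cos\theta_2+\nu\sin\theta_2$, where $\nu$ is a pure unit quaternion.
Then $(x_1x_2)^{-1}$ is in $C(\theta_3)$ if and only if
\[
\cos\theta_1\cos\theta_2-\langle i,\nu\rangle\sin\theta_1\sin\theta_2=\cos\theta_3.
\]
This determines the inner product $\langle i,\nu\rangle$,
and the value lies strictly between $-1$ and $1$, by admissibility.
Thus $\nu$ ranges over a circle of latitude,
on which $T$ acts freely and transitively.

At a point of this orbit $x_2$ does not commute with $x_1$,
and so does not commute with $x_3=(x_1x_2)^{-1}$.
Let $V_j$ be the plane of pure quaternions orthogonal to $x_j$.
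Then $V_2\not=V_3$.
The tangent plane to $C(\theta_j)$ at $x_j$ is $V_j=x_jV_j=V_jx_j$.
Hence the derivative of $\mu$ has image $x_1x_2(V_2+V_3)x_3$,
which has dimension 3.
\end{proof}

Let $k\geq0$ and let $Y=X\times(S^3)^k$, with the diagonal action of $T$.
This is a closed, simply connected manifold of dimension $3k+4$.
The fixed set $\Omega$ consists of the points with all coordinates in $S^1$,
and $T$ acts freely on $Y\setminus\Omega$.

All cohomology shall have coefficients $Z/2Z$.
We write $H_T^*(Y)=H^*(ET\times_TY)$ for Borel cohomology,
and similarly for pairs.
Let $\tau\in H^3_T(S^3,S^3\setminus\{1\})$ be the equivariant Thom class
of the fixed point $1$, and let $\overline\tau$ be its image in $H^3_T(S^3)$.
Then $\overline\tau$ restricts to the generator $\iota$ of $H^3(S^3)$.

Suppose that $f=(f_0,\dots,f_k):Y\to(S^3)^{k+1}$ is a $T$-equivariant map
such that $1\notin f_0(\Omega)$.
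We may view $f_0$ as a map of pairs from $(Y,\Omega)$ to $(S^3,S^3\setminus\{1\})$,
and so define
\[
e(f)=f_0^*\tau\smile f_1^*\overline\tau\smile\dots\smile f_k^*\overline\tau
\in H_T^{3k+3}(Y,\Omega).
\]

\begin{lemma}\label{class}
Let $f$ be as above, and let $Z=f^{-1}(1,\dots,1)$. Then
\begin{enumerate}
\item if $Z$ is empty then $e(f)=0$;
\item if $Z$ is a single orbit and $f$ is a smooth submersion near $Z$
then $e(f)\not=0$; and
\item $e(f)$ depends only on the equivariant homotopy class of $f_0$ rel $\Omega$
and on the classes $f_j^*\iota\in H^3(Y)$, for $1\leq j\leq k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The product of the classes $f_j^*\tau\in H_T^3(Y,Y\setminus f_j^{-1}(1))$,
for $0\leq j\leq k$, is a class
\[
\widehat{e}\in H_T^{3k+3}(Y,Y\setminus Z)
\]
which restricts to $e(f)$. If $Z$ is empty this group is 0, which gives (1).

For (2), let $N$ be an open invariant tubular neighbourhood of $\Omega$
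whose closure misses $Z$.
Then $Q=(Y\setminus N)/T$ is a compact $(3k+3)$-manifold,
and the image of $Z$ is an interior point $z$.
By homotopy invariance, excision and freeness of the action off $\Omega$,
the restriction from $H_T^*(Y,Y\setminus Z)$ to $H_T^*(Y,\Omega)$
may be identified with the restriction
\[
H^*(Q,Q\setminus\{z\})\to H^*(Q,\partial Q).
\]
Let $D\subset Y$ be a small $(3k+3)$-disc meeting $Z$ transversely in one point.
Then $f$ maps $D$ diffeomorphically onto a neighbourhood of $(1,\dots,1)$,
and so $\widehat{e}$ has nonzero image in $H^{3k+3}(D,D\setminus Z)$.
Therefore $\widehat{e}$ is the generator of
$H^{3k+3}(Q,Q\setminus\{z\})\cong Z/2Z$.
Hence $e(f)$ takes the value 1 on the fundamental class of $(Q,\partial Q)$.

Finally, an equivariant homotopy of $f_0$ rel $\Omega$ does not change
$f_0^*\tau\in H^3_T(Y,\Omega)$.
The Gysin sequence of the circle bundle $ET\times Y\to ET\times_TY$
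includes the exact sequence
\[
H^1_T(Y)\to H^3_T(Y)\to H^3(Y).
\]
The first term is 0, since $Y$ and $BT$ are simply connected.
Hence $f_j^*\overline\tau$ is determined by its image $f_j^*\iota$.
This proves (3).
\end{proof}

\begin{theorem}\label{solve}
Let $F$ be the free group with basis $x_1,x_2,x_3,u_1,\dots,u_k$,
and let $W_0,\dots,W_k\in F$ satisfy
\[
W_0\equiv x_1x_2x_3\quad{and}\quad W_j\equiv u_j,\quad{for}~1\leq j\leq k,
\]
modulo the commutator subgroup $F'$.
If $(\theta_1,\theta_2,\theta_3)$ is admissible then there is a homomorphism
$\rho:F\to S^3$ such that $\rho(x_i)\in C(\theta_i)$ for $1\leq i\leq3$
and $\rho(W_j)=1$ for $0\leq j\leq k$.
\end{theorem}

\begin{proof}
We use the basis elements as coordinates on $Y$,
so that each $W\in F$ defines an equivariant map $W:Y\to S^3$.
Elements of $F'$ take the value 1 on $\Omega$.
Hence $W_0=x_1x_2x_3$ on $\Omega$,
and so $1\notin W_0(\Omega)$, by Lemma \ref{triangle}.
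By part (1) of Lemma \ref{class},
it is enough to show that $e(W_0,\dots,W_k)\not=0$.

The multiplication of $S^3$ pulls $\iota$ back to $\iota\times1+1\times\iota$.
Therefore $W\mapsto W^*\iota$ is a homomorphism from $F$
to the abelian group $H^3(Y)$, and so $W_j^*\iota=u_j^*\iota$ for $j\geq1$.
Part (3) of Lemma \ref{class} gives
\[
e(W_0,W_1,\dots,W_k)=e(W_0,u_1,\dots,u_k).
\]

We may write $W_0=c_1\cdots c_sx_1x_2x_3$, where each $c_l$ is a conjugate
of the commutator of two distinct basis elements.
Let $Y_0\subseteq Y$ be the subset on which $u_1=\dots=u_k=1$.
We claim that no $c_l$ takes the value $-1$ on $Y_0$.
For if $ghg^{-1}h^{-1}=-1$ in $S^3$ then each of $g$ and $h$
is conjugate to its negative, and so has real part 0.
But at most one coordinate of a point of $Y_0$ has real part 0,
by admissibility.

Thus the set $U$ on which no $c_l$ is $-1$
is an invariant open neighbourhood of $Y_0$.
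Let $\lambda:Y\to[0,1]$ be a continuous invariant function
which is 1 near $Y_0$ and has support in $U$.
Let $\log$ be the inverse of the exponential map from the pure quaternions
of length $<\pi$ to $S^3\setminus\{-1\}$.
For $0\leq t\leq1$ define
\[
c_{l,t}=\exp((1-t\lambda)\log c_l)
\]
on $U$, and $c_{l,t}=c_l$ off the support of $\lambda$.
These maps are equivariant, and take the value 1 on $\Omega$.
Hence $g_t=c_{1,t}\cdots c_{s,t}x_1x_2x_3$ is an equivariant homotopy rel $\Omega$
from $g_0=W_0$ to a map $g_1$ which agrees with $x_1x_2x_3$ near $Y_0$.

The map $(g_1,u_1,\dots,u_k)$ can take the value $(1,\dots,1)$ only on $Y_0$,
and near $Y_0$ it is the product of $\mu$ with the identity of $(S^3)^k$.
Lemma \ref{triangle} and parts (2) and (3) of Lemma \ref{class} now give
\[
e(W_0,u_1,\dots,u_k)=e(g_1,u_1,\dots,u_k)\not=0.
\qedhere
\]
\end{proof}

\section{restrictions on the base}

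A word is a {\it proper power\/} if it has the form $R^e$, with $e\geq2$.

\begin{theorem}\label{powers}
Let $G$ have a presentation with $n$ generators and $n+1$ relators,
at least three of which are proper powers.
Then there is a nontrivial homomorphism from $G$ to $SO(3)$.
\end{theorem}

\begin{proof}
If $G\not=G'$ then $G$ maps onto a cyclic group of prime order,
which embeds in $SO(3)$. Thus we may assume that $G$ is perfect.

Let the generators be $u_1,\dots,u_n$, and write three of the relators as
$R_1^{p_1}$, $R_2^{p_2}$ and $R_3^{p_3}$, with each $p_i$ prime.
Adjoin generators $x_i$ and relators $x_i^{-1}R_i$,
and replace $R_i^{p_i}$ by $x_i^{p_i}$, for $1\leq i\leq3$.
This exhibits $G$ as the quotient of
\[
P=\langle x_1,x_2,x_3,u_1,\dots,u_n\mid x_1^{p_1}=x_2^{p_2}=x_3^{p_3}=1\rangle
\]
by the normal closure of $3+(n-2)=n+1$ elements $W_0,\dots,W_n$.
We have $P/P'=A\oplus\mathbb{Z}^n$, where $A=\oplus_{i=1}^3Z/p_iZ$.
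The images of the $W_j$ generate this group, since $G$ is perfect.

The normal closure is unchanged if we permute the $W_j$, invert one of them
or multiply one by another.
These moves induce all elementary row operations on the $(n+1)\times n$ matrix
whose rows are the images of the $W_j$ in $\mathbb{Z}^n$.
Since the rows generate $\mathbb{Z}^n$, we may assume that $W_0$ has image 0
and that $W_j$ has the same image in $\mathbb{Z}^n$ as $u_j$, for $j\geq1$.
The image of $W_0$ in $P/P'$ must then generate $A$.
In particular, the primes $p_i$ are distinct.

After replacing each $x_i$ by a suitable generator of $\langle x_i\rangle$,
we have $W_0\equiv x_1x_2x_3$ modulo $P'$.
After multiplying each $u_j$ by a suitable word in the $x_i$,
we have also $W_j\equiv u_j$ modulo $P'$, for $j\geq1$.
These changes of generators preserve the form of the presentation of $P$.
If $F$ is the free group on the new generators then $F'$ maps onto $P'$,
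and so the $W_j$ lift to words satisfying the hypotheses of Theorem \ref{solve}.

Let $\theta_i=\lfloor\frac{p_i}2\rfloor\frac\pi{p_i}$.
Then $\frac\pi3\leq\theta_i\leq\frac\pi2$,
and $\theta_i=\frac\pi2$ only if $p_i=2$. Since
\[
\cos(\theta_1+\theta_2)\leq-\frac12<\cos\theta_3\leq\frac12
<\frac{\sqrt3}2\leq\cos(\theta_1-\theta_2),
\]
this triple is admissible.
Let $\rho$ be the homomorphism given by Theorem \ref{solve}.
Then $\rho(x_i)^{p_i}=\pm1$ and $\rho(x_i)\not=\pm1$, for $1\leq i\leq3$.
Hence $\rho$ induces a nontrivial homomorphism from $G$ to $S^3/\{\pm1\}=SO(3)$.
\end{proof}

The presentations $\langle x\mid x^2=x^3=1\rangle$ and
$\langle x,y\mid x^2=x^3=y^2=y^3=1\rangle$ of the trivial group show that
we cannot allow fewer proper powers or more relators.

\begin{cor}\label{balanced}
If $G$ has a finite presentation with as many generators as relators,
and at least three of the relators are proper powers,
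then $G$ has weight at least $2$.
\end{cor}

\begin{proof}
Adjoin any one further relator, and apply the theorem.
\end{proof}

\begin{cor}\label{stable}
If $a,b,c\geq2$ and $k\geq0$ then $Z/aZ*Z/bZ*Z/cZ*F(k)$ has weight at least $k+2$.
If $(a,b)=1$ the weight is exactly $k+2$.
\end{cor}

\begin{proof}
Adjoining $k+1$ relators to the standard presentation gives a presentation
to which the theorem applies, with $n=k+3$.
If $(a,b)=1$ then $Z/aZ*Z/bZ$ is normally generated by
the product of generators of its two factors, and so $k+2$ elements suffice.
\end{proof}

Our 2-orbifolds are closed and connected, and we follow the notation of \cite{HH}.
In particular, $\mathbb{D}(c_1,\dots,c_p,\overline{d_1},\dots,\overline{d_q})$
is the disc bounded by a reflector curve,
with cone points of orders $c_i$ and corner points of orders $d_j$.
Its group has the presentation
\[
\langle v_1,\dots,v_p,x_1,\dots,x_{q+1}\mid
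v_i^{c_i}=x_j^2=(x_jx_{j+1})^{d_j}=1,~x_{q+1}=Vx_1V^{-1}\rangle,
\]
where $V=v_1\cdots v_p$.
In the next theorem cases (1) and (3) are taken from \cite{HH};
the improvement is in case (2).

\begin{theorem}\label{bases}
If $B$ is an aspherical $2$-orbifold and $\beta=\pi^{orb}(B)$ has weight $1$
then $B$ is one of the following:
\begin{enumerate}
\item $S^2(a_1,\dots,a_m)$, where $m\geq3$,
each prime divides at most two of the $a_i$,
and there are no three disjoint pairs of cone points
such that the orders in each pair have a common factor;
\item $P^2(b_1,b_2)$, where $(b_1,b_2)=1$; or
\item $\mathbb{D}(c_1,\dots,c_p,\overline{d_1},\dots,\overline{d_q})$,
where $p\leq2$, the $c_i$ are odd and relatively prime,
and at most one $d_j$ is even.
\end{enumerate}
Conversely, the group of each orbifold in case $(2)$ has weight $1$.
\end{theorem}

\begin{proof}
By Theorem 4 of \cite{HH}, either (1) or (3) holds or $B=P^2(b_1,\dots,b_m)$,
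with $m\geq2$ and the $b_i$ pairwise relatively prime.
(This much uses only the abelianization of $\beta$ and the case $k=0$ of
Corollary \ref{stable}.)
In the last case the presentation
\[
\beta=\langle u,v_1,\dots,v_m\mid u^2=v_1\cdots v_m,~v_1^{b_1}=\dots=v_m^{b_m}=1\rangle
\]
has $m+1$ generators and $m+1$ relators, of which $m$ are proper powers.
Hence $m=2$, by Corollary \ref{balanced}.

For the converse, noted in \cite{HH}, adjoin the relation $u=v_1$.
Then $v_1=v_2$, and so the quotient is trivial if $(b_1,b_2)=1$.
\end{proof}

\section{discs with two cone points}

In case (3) of Theorem \ref{bases} the group is known to have weight 1
if $p\leq1$ \cite{HH}, or if $p=2$ and $q=0$ \cite{Hi20}.
The first remaining case is $\mathbb{D}(a,b,\overline{d})$, with group
\[
\beta(a,b,d)=\langle v,w,x\mid v^a=w^b=x^2=[x,vw]^d=1\rangle,
\]
where $[g,h]=ghg^{-1}h^{-1}$.
When there is no corner point Hillman kills the group with the relation $v=xw$.
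We shall use this relation and a variant of it.

\begin{theorem}\label{discs}
The following orbifolds are hyperbolic, and their groups have weight $1$:
\begin{enumerate}
\item $\mathbb{D}(a,3,\overline2)$ and $\mathbb{D}(a,3,\overline3)$,
for all $a>1$ such that $(a,6)=1$; and
\item $\mathbb{D}(3,5,\overline{d})$, for all $d>1$ not divisible by $30$.
\end{enumerate}
\end{theorem}

\begin{proof}
In each case the Euler characteristic $\frac1a+\frac1b+\frac1{2d}-\frac32$ is negative.

Adjoining the relation $v=xw$ to $\beta(a,3,d)$ gives the group
\[
H=\langle w,x\mid x^2=w^3=(xw)^a=(w^{-1}xwx)^d=1\rangle,
\]
which is perfect, since $(a,6)=1$.
The elements $y_j=w^jxw^{-j}$, for $j\in Z/3Z$,
generate a normal subgroup of $H$ with cyclic quotient.
They satisfy $y_j^2=(y_jy_{j+1})^d=1$, for all $j$.
These relations define $(Z/2Z)^3$ if $d=2$,
and the reflection group $\mathbb{Z}^2\rtimes S_3$
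of an equilateral triangle if $d=3$.
In either case $H$ is solvable as well as perfect, and so $H=1$.

For (2), adjoin to $\beta(3,5,d)$ a relation $v=h(xw)h^{-1}$,
where $h$ is a word in $w$ and $x$.
The result is the quotient of
\[
A_5=\langle w,x\mid x^2=w^5=(xw)^3=1\rangle
\]
by the normal closure of $[x,vw]^d$.
We may take $x=(12)(34)$ and $w=(12345)$,
composing permutations from right to left.
Then $xw=(245)$, and $h$ may be chosen so that $v$ is any given 3-cycle.
Now
\[
[x,vw]=(12)(34)\cdot v(23)(45)v^{-1}.
\]
When $v$ is $(154)$, $(132)$ or $(123)$ the second factor is
$(14)(23)$, $(12)(45)$ or $(13)(45)$,
and $[x,vw]$ has order 2, 3 or 5, respectively.
One of these primes does not divide $d$.
For the corresponding choice $[x,vw]^d\not=1$,
and so the quotient is trivial, since $A_5$ is simple.
\end{proof}

\section{surgery on classical knots}

If the 0-framed surgery on a nontrivial classical knot is Seifert fibred
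then the base is orientable, by Theorem 5 of \cite{HH}.
Other slopes can give non-orientable bases, and then our results apply.

\begin{cor}\label{dehn}
If a Dehn surgery on a knot in $S^3$ gives a Seifert fibred manifold $M$
with non-orientable base $B$ then the surface underlying $B$ is $P^2$,
and there are at most two exceptional fibres.
\end{cor}

\begin{proof}
Since $M$ is orientable, the only singularities of $B$ are cone points.
The group $\pi^{orb}(B)$ is a quotient of the knot group,
and so is normally generated by one element.
Hence the underlying surface has cyclic first homology, and must be $P^2$.
Corollary \ref{balanced} excludes three or more cone points,
as in the proof of Theorem \ref{bases}.
\end{proof}

Two exceptional fibres do occur, even for hyperbolic knots \cite{EM}.

\section{realization by $2$-knot manifolds}

Realization of bases is studied in \cite{Hi20} one family at a time,
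using explicit normal generators.
The difficulty in general is that a normal generator of $\beta$
need not lift to a generator of the abelianization of a given extension.
We avoid this by building the extension around the normal generator.

\begin{lemma}\label{extension}
Let $B$ be an aspherical $2$-orbifold with underlying surface $S^2$ or $D^2$,
such that $\beta=\pi^{orb}(B)$ has weight $1$.
Then there is a torsion-free group $\pi$ of weight $1$ which is an extension
of $\beta$ by a normal subgroup $A\cong\mathbb{Z}^2$,
and such that the determinant of the action of $\beta$ on $A$
is the orientation character of $B$.
\end{lemma}

\begin{proof}
Let $g$ be a normal generator of $\beta$.
Then $\beta/\beta'$ is generated by the image of $g$,
and is finite, since $\beta$ is generated by elements of finite order.

The group $\beta$ acts by isometries on the euclidean or hyperbolic plane
$\widetilde{B}$, and each element of finite order fixes a point.
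Let $\Sigma$ be a finite subset of $B$, with preimage $\widetilde\Sigma$ in $\widetilde{B}$.
Then $\widehat\beta=\pi^{orb}(B\setminus\Sigma)$ is an extension of $\beta$ by
$R=\pi_1(\widetilde{B}\setminus\widetilde\Sigma)$.
The abelian group $R/R'$ has as basis the small positively oriented loops $\ell_y$
about the points $y\in\widetilde\Sigma$.
An element $\gamma\in\beta$ sends $\ell_y$ to $\pm\ell_{\gamma y}$,
where the sign is given by the orientation character.

\medskip
\noindent{\bf Case 1.}

Suppose that $B=S^2(a_1,\dots,a_m)$, and let $\Sigma$ be the set of cone points.
Then $\widehat\beta=\langle v_1,\dots,v_m\mid v_1\cdots v_m=1\rangle$,
and $E=\widehat\beta/[\widehat\beta,R]$ is a central extension of $\beta$ by
$L=R/[\widehat\beta,R]$.
By the description of $R/R'$, the group $L$ is free abelian,
with basis the elements $v_i^{a_i}$.
The preimage $\langle L,v_i\rangle$ of each cone point subgroup is therefore free abelian,
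and so $E$ is torsion-free.
The image of $L$ has finite index in $E/E'\cong\mathbb{Z}^{m-1}$.
Hence $L\cap E'\cong\mathbb{Z}$,
and $g$ has a lift $t\in E$ with nonzero image in $E/E'$.

Let $\pi=\langle E',t\rangle$. This group is torsion-free and maps onto $\beta$.
Since $E=\pi L$ and $L$ is central, $\pi'=E'$,
and so $\pi/\pi'$ is infinite cyclic, generated by $t$.
The kernel $A=\pi\cap L$ is central and free abelian.
It meets $\pi'$ in $L\cap E'$, and its image in $\pi/\pi'$ has finite index.
Thus $A\cong\mathbb{Z}^2$.

\medskip
\noindent{\bf Case 2.}

Suppose that $B=\mathbb{D}(c_1,\dots,c_p,\overline{d_1},\dots,\overline{d_q})$.
We may assume that $q$ is odd, after declaring an ordinary point of the
reflector curve to be a corner point of order 1, if necessary.
Let $\Sigma$ be the set of corner points.
The homomorphism $R\to\mathbb{Z}$ which sends each $\ell_y$ to 1
has kernel normal in $\widehat\beta$.
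The quotient $\Gamma$ of $\widehat\beta$ by this kernel is an extension of $\beta$
by an infinite cyclic group $\langle z\rangle$,
on which $\beta$ acts through the orientation character.
In $\Gamma$ we have $x_j^2=1$ and $(x_jx_{j+1})^{d_j}=z^{\pm1}$, for $1\leq j\leq q$.

We claim that $z\in\Gamma'$.
Writing $\Gamma/\Gamma'$ additively,
we have $2x_j=0$, $z=d_j(x_j+x_{j+1})$ and $x_{q+1}=x_1$.
If some $d_j$ is even then $z=0$.
Otherwise $z=x_j+x_{j+1}$ for all $j$, and summing gives $qz=0$.
Since $2z=0$ and $q$ is odd, $z=0$ again.

An element of finite order in $\beta'$ is conjugate to a power of some $x_jx_{j+1}$,
since the reflections are not in $\beta'$
and the cone point subgroups embed in $\beta/\beta'$.
The preimage of $\langle x_jx_{j+1}\rangle$ in $\Gamma$ is infinite cyclic.
Hence $\Gamma'$ is torsion-free.

Let $\tilde{g}\in\Gamma$ be a lift of $g$, let $t=(\tilde{g},1)\in\Gamma\times\mathbb{Z}$,
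and let $\pi=\langle\Gamma',t\rangle$.
Since $\Gamma/\Gamma'=\beta/\beta'$, the group $\pi$ projects onto $\Gamma$,
and so $\pi'=\Gamma'$.
Thus $\pi/\pi'$ is infinite cyclic, generated by $t$, and $\pi$ is torsion-free.
The kernel of the projection onto $\beta$ is $A=\langle z\rangle\times r\mathbb{Z}$,
where $r$ is the order of $\beta/\beta'$.
The second factor is central, and so the action has the required determinant.

\medskip
In each case $\pi/\langle\langle t\rangle\rangle$ is generated by the image of $A$,
since $g$ normally generates $\beta$.
It is therefore abelian, and so is trivial, since $t$ generates $\pi/\pi'$.
\end{proof}

\begin{theorem}\label{knots}
An aspherical $2$-orbifold $B$ is the base of a Seifert fibration of $M(K)$,
for some $2$-knot $K$, if and only if $\pi^{orb}(B)$ has weight $1$.
In particular,
\begin{enumerate}
\item if the surface underlying $B$ is non-orientable then $B$ is such a base
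if and only if $B=P^2(b_1,b_2)$, with $(b_1,b_2)=1$; and
\item each orbifold listed in Theorem $\ref{discs}$ is such a base.
\end{enumerate}
\end{theorem}

\begin{proof}
The condition is necessary, since $\beta=\pi^{orb}(B)$ is a quotient of the knot group.
Suppose that it holds.
The orbifolds $P^2(b_1,b_2)$ with $(b_1,b_2)=1$ are realized in \S2 of \cite{Hi20}.
By Theorem \ref{bases} we may therefore assume that Lemma \ref{extension} applies.

Let $\pi$ and $A$ be as in that lemma.
The Seifert construction \cite{LR} gives a smooth, proper, cocompact action of $\pi$
on $\widetilde{B}\times(A\otimes\mathbb{R})$ which covers the action of $\beta$
on $\widetilde{B}$, is affine on the fibres,
and restricts to the action of $A$ by translations.
The action is free, since $\pi$ is torsion-free,
and preserves orientation, by the condition on determinants.
The quotient $M$ is a closed orientable 4-manifold which is Seifert fibred over $B$.
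It is finitely covered by a torus bundle, and so $\chi(M)=0$.

We finish as in Theorem 8 of \cite{HH}.
Surgery on a loop representing a normal generator of $\pi=\pi_1(M)$
gives a simply connected closed 4-manifold with Euler characteristic 2.
This is a homotopy sphere, and so is homeomorphic to $S^4$ \cite{Fd}.
The belt sphere of the surgery is a 2-knot $K$, and $M(K)\cong M$.

Assertions (1) and (2) now follow from Theorems \ref{bases} and \ref{discs}.
\end{proof}

\section{five cone points?}

By Theorem \ref{knots}, the determination of the aspherical bases
is now purely a question about weight.
Of the five unsettled families in \S4 of \cite{Hi20},
we have excluded the one with underlying surface $P^2$
and shown that the discs $\mathbb{D}(a,b,\overline{d})$ cannot all be excluded.
We do not know exactly which discs with two cone points occur.
Does $\pi^{orb}(\mathbb{D}(3,5,\overline{30}))$ have weight 1?
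Nor have we decided the cases $S^2(a,b,c,abc)$ and $S^2(bc,ac,ab,d)$,
with $a,b,c,d$ distinct primes.

The main open problem is the bound $m\leq4$ for $S^2(a_1,\dots,a_m)$,
expected in \cite{HH}.
Adjoining one relator to the group of $S^2(a_1,\dots,a_5)$ gives a presentation
with four generators and six relators, five of which are proper powers.
This is one relator more than Theorem \ref{powers} allows.
Is every group with $n$ generators and $n+2$ relators,
five of which are proper powers, nontrivial?
A positive answer would give $m\leq4$,
and would show that a free product of five nontrivial cyclic groups
has weight at least 3, as conjectured in \cite{Ho}.

\end{document}
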